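\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\Dis}{D^{\beta}_{\mathrm{dis}}}
\newcommand{\Ereg}{E^0_{\beta\text{-reg}}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\supp}{supp}

\title[Dissipative KMS states on graph $C^*$-algebras]{Dissipative KMS states and universality of the gauge action on graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

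\begin{document}

\begin{abstract}
Carlsen and Larsen described the KMS states of finite type and the conservative KMS states on relative graph $C^*$-algebras, and left the dissipative ones open. We describe the dissipative states of an arbitrary graph and determine which structures they can form. For every flow on a separable $C^*$-algebra, unital or not, there is a locally finite graph with simple $C^*$-algebra whose gauge action has the same bundle of KMS states, all of them dissipative. The graph can be taken infinite and strongly connected if and only if the inverse temperatures are positive and bounded away from zero, and its $C^*$-algebra can then be any stable UCT Kirchberg algebra with free $K_1$-group. In particular, the possible sets of inverse temperatures for the gauge action on a simple graph algebra are exactly the $F_\sigma$ sets. We also prove the corresponding classification for KMS weights.
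\end{abstract}
\maketitle

\section{Introduction}

The gauge action on the $C^*$-algebra of a finite strongly connected graph has a single KMS state, and the KMS states for all finite graphs are known, see \cite{EFW} and \cite{CT}. Arbitrary graphs $E$, and the relative graph algebras $C^*(E,R)$, were treated by Carlsen and Larsen in \cite{CL}. They identified the KMS$_\beta$ states with a convex set $D^\beta$ of probability vectors on the vertex set, split $D^\beta$ into a part of finite type, a conservative part and a dissipative part $\Dis$, and parametrized the first two parts by vertices. Their description is therefore complete when $\Dis$ is empty. They asked whether dissipative elements are limits of elements of finite type, and what makes $\Dis$ non-empty.

Later work, chiefly by Thomsen, has concentrated on KMS weights, or equivalently on the KMS states of a corner $p_vC^*(E)p_v$. The extremal weights are described through Martin kernels in \cite{Th0} and \cite{Th2}. The structures that occur for strongly connected graphs with countably many exits are determined in \cite{Th1}, where each exit contributes an interval of inverse temperatures. In \cite{Th2} there is a strongly connected graph whose weights form Bauer simplices, no two of which are affinely homeomorphic. Arbitrary variation of the simplices is known for other flows. Building on \cite{BEH} and \cite{BEK}, the papers \cite{ET}, \cite{EST} and \cite{Nea} realize proper simplex bundles by flows on unital classifiable algebras, and \cite{CV} realizes sets of inverse temperatures by cocycles for group actions. As far as we know, it has not been determined which families of KMS states, or even which sets of inverse temperatures, occur for gauge actions on graph algebras.

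Our main result, Theorem~\ref{thm:states}, settles this. Every bundle of KMS states of a flow on a separable $C^*$-algebra is the bundle of the gauge action on a simple graph algebra, and it can be realized by dissipative states alone. For infinite strongly connected graphs the only restriction is that the inverse temperatures have a positive lower bound, and both the entropy of the graph and the isomorphism class of its algebra can be prescribed. Theorem~\ref{thm:weights} is the analogous classification for weights. It removes the assumption of countably many exits from the realization problem of \cite{Th1}, and the bundles constructed in \cite{Th1} and \cite{Th2} are among those it covers.

Before turning to these results we complete the description in \cite{CL}. Theorem~\ref{thm:dis} represents every element of $\Dis$, for an arbitrary graph, as a unique average of $\ell^1$-limits of vectors of finite type. This is an adaptation of classical boundary theory, and we claim little novelty for it. It leads to a criterion for the existence of dissipative states, Corollary~\ref{cor:exist}.

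The proof of the main result has two halves. In Section~\ref{sec:limits} we write a KMS bundle as an inverse limit of finite-dimensional simplices along matrices that depend continuously on $\beta$. This is a version with a parameter of a theorem of Lazar and Lindenstrauss \cite{LL}, and it uses an approximate intertwining in the style of Elliott. In Section~\ref{sec:graphs} we approximate these matrices by ratios of polynomials in $e^{-\beta}$ with non-negative integer coefficients, and we read the polynomials as a graph. The presentation of graphs by polynomial matrices is borrowed from symbolic dynamics, see \cite{BW}. Making a graph strongly connected by long return paths is a device used in \cite{Th1} and \cite{Th2}. Section~\ref{sec:examples} contains examples. One of them shows that, once infinite emitters are allowed, the set of $\beta$ with $\Dis\neq\emptyset$ can be any analytic set.

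\section{Harmonic functions and KMS bundles}\label{sec:prelim}

We follow the conventions of \cite{CL}. For a directed graph $E=(E^0,E^1,s,r)$ we write $E^*$ and $E^\infty$ for the sets of finite and infinite paths. The finite paths ending at $v$ form the set $E^*v$, those which also start at $w$ form $wE^*v$, and those of length $j$ among the latter form $wE^jv$. For $x\in E^\infty$, let $x(j)$ be the vertex reached after $j$ edges, and let $Z(u)$ be the set of infinite paths beginning with $u\in E^*$. We call $E$ \emph{infinite} if $E^0$ is infinite, and \emph{locally finite} if each vertex emits and receives finitely many edges.

The algebra $C^*(E)$ is generated by projections $p_v$ and partial isometries $s_e$ with $s_e^*s_e=p_{r(e)}$. A function $N:E^1\to(1,\infty)$, extended multiplicatively to $E^*$, defines the flow $\sigma_t(s_e)=N(e)^{it}s_e$. The \emph{gauge action} is the case $N\equiv\exp(1)$. For $\beta\in\R$, a function $m:E^0\to[0,\infty)$ is \emph{$\beta$-harmonic} if
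\begin{equation}\label{eq:harm}
m(v)=\sum_{e\in vE^1}N(e)^{-\beta}m(r(e))\qquad(v\in E^0),
\end{equation}
where $vE^1=s^{-1}(v)$. By \cite[Theorem 4.1]{CL}, for $\beta\geq0$ the KMS$_\beta$ states of $C^*(E,R)$ correspond to the set $D^\beta$ of probability vectors for which \eqref{eq:harm} holds on $R$ and holds with $\geq$ everywhere.

Let $m$ be a $\beta$-harmonic probability vector. Its support is countable, and so is the set of edges with range in $\supp m$. The sources of these edges lie in $\supp m$. On this countable subgraph, consider the Markov chain with initial law $m$ which leaves $s(e)$ along $e$ with probability $N(e)^{-\beta}m(r(e))/m(s(e))$. Its law $\mu_m$ on $E^\infty$ satisfies
\begin{equation}\label{eq:scaling}
\mu_m(Z(u))=N(u)^{-\beta}m(r(u)),\qquad \mu_m(uY)=N(u)^{-\beta}\mu_m(Y)
\end{equation}
for $u\in E^*$ and Borel sets $Y\subseteq Z(r(u))$. A path is \emph{wandering} if it visits each vertex finitely often. We call $m$ \emph{dissipative} if $\mu_m$-almost every path is wandering, and we write $\Dis$ for the set of such $m$. It does not depend on $R$.

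Let $\alpha$ be a flow on a separable $C^*$-algebra $A$. As in \cite{CL}, KMS$_0$ means $\alpha$-invariant and tracial. The \emph{KMS bundle} of $\alpha$ is
\[
S^\alpha=\{(\beta,\psi)\in\R\times A^*\mid\psi\text{ is a KMS}_\beta\text{ state}\},
\]
with the weak$^*$ topology on $A^*$ and the projection $\pi$ to $\R$. An \emph{isomorphism} of bundles is a homeomorphism which commutes with the projections and is affine on each fibre. A \emph{proper simplex bundle} \cite{ET} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$ whose fibres are (possibly empty) Choquet simplices, such that the continuous fibrewise affine functions separate points. Up to isomorphism, these are exactly the KMS bundles of flows on \emph{unital} separable $C^*$-algebras, see \cite[Proposition 2.2]{Th3}. For non-unital $A$ the fibres of $S^\alpha$ need not be compact and $\pi(S^\alpha)$ need not be closed.

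We write $S(E)$ for the KMS bundle of the gauge action on $C^*(E)$, and $S(E,v)$ for that of its restriction to $p_vC^*(E)p_v$. The following facts, valid for all $\beta\in\R$, are in \cite[Section 2]{Th1} and \cite[Section 2]{Th2}. If $E$ is countable and row-finite without sinks, then the KMS$_\beta$ weights of the gauge action correspond to the non-zero $\beta$-harmonic functions by
\begin{equation}\label{eq:weight}
\psi_m(s_us_{u'}^*)=\delta_{u,u'}e^{-\beta\abs u}m(r(u)),
\end{equation}
and $\psi_m$ is a state exactly when $\norm m_1=1$. If $C^*(E)$ is simple, then restriction identifies the KMS$_\beta$ weights satisfying $\psi(p_v)=1$ with the KMS$_\beta$ states of $p_vC^*(E)p_v$. By \eqref{eq:weight}, convergence in $S(E)$ means convergence of $\beta$ and pointwise convergence of $m$. The same holds for $S(E,v)$, with pointwise convergence on the vertices that can be reached from $v$.

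Finally, if $E$ is strongly connected, its \emph{entropy} $h(E)=\limsup_jj^{-1}\log\abs{vE^jv}$ is independent of $v$. It is positive when $E$ is infinite, since some vertex then carries two different first-return loops. For a KMS$_\beta$ weight $\psi$ the numbers $\psi(p_v)$ are positive and satisfy $\psi(p_v)\geq e^{-j\beta}\abs{vE^jv}\psi(p_v)$. Hence
\begin{equation}\label{eq:entropy}
\text{KMS$_\beta$ weights, and in particular states, exist only for }\beta\geq h(E).
\end{equation}

\section{Extremal dissipative states}\label{sec:dis}

In this section $E$, $N$ and $\beta$ are arbitrary. Put $Z_v(\beta)=\sum_{u\in E^*v}N(u)^{-\beta}$, and let $\Ereg$ be the set of vertices with $Z_v(\beta)<\infty$. For $v\in\Ereg$ define the probability vector
\[
m_v^\beta(w)=Z_v(\beta)^{-1}\sum_{u\in wE^*v}N(u)^{-\beta}.
\]
These are the extreme points of finite type for $R=\emptyset$, see \cite[Section 5]{CL}. We call a wandering path $x$ \emph{$\beta$-convergent} if its vertices lie in $\Ereg$ and $(m^\beta_{x(j)})_j$ converges in $\ell^1(E^0)$. The limit is denoted by $m_x^\beta$.

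\begin{theorem}\label{thm:dis}
Let $m\in\Dis$.
\begin{enumerate}
\item[(a)] For $\mu_m$-almost every $x$, the path $x$ is $\beta$-convergent and $m_x^\beta$ is an extreme point of $\Dis$. Moreover $m=\int m_x^\beta\,d\mu_m(x)$.
\item[(b)] $m$ is extreme if and only if $m_x^\beta=m$ for $\mu_m$-almost every $x$.
\item[(c)] The barycentre map is an affine bijection onto $\Dis$ from the Radon probability measures on $\ell^1(E^0)$ that are concentrated on extreme points of $\Dis$.
\end{enumerate}
\end{theorem}

\begin{remark}
The method of proof is that of Doob \cite{Doob} and Hunt \cite{Hunt}. Thomsen applied it to KMS weights on countable graphs in \cite[Section 4]{Th2}. We normalize the kernels by their total mass rather than at a vertex, which gives convergence in $\ell^1$ and needs no assumption on $E$. Together with the results of \cite[Section 5]{CL}, the theorem describes $D^\beta$ for every graph.
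\end{remark}

We need two lemmas.

\begin{lemma}\label{lem:supp}
A $\beta$-harmonic probability vector $m$ is dissipative if and only if $\supp m\subseteq\Ereg$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, the expected number of visits to $v\in\supp m$ is $Z_v(\beta)m(v)$. If it is finite, then $v$ is almost surely visited finitely often. If it is infinite, then $v$ is a recurrent state of the chain. As the chain starts at $v$ with positive probability, $m$ is then not dissipative.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $m\in\Dis$ and $\mu=\mu_m$, and let $\mathcal I$ be the $\sigma$-algebra of shift-invariant Borel sets of infinite paths in $\supp m$. Then $\mu$-almost every $x$ is $\beta$-convergent, and $\mu(Z(u)\mid\mathcal I)(x)=N(u)^{-\beta}m_x^\beta(r(u))$ almost everywhere, for each $u\in E^*$.
\end{lemma}

\begin{proof}
Fix $w\in\supp m$. For $v\in\Ereg$ let $\lambda_v$ be the probability on $E^*v$ given by $\lambda_v(u)=N(u)^{-\beta}/Z_v(\beta)$. Draw $u$ from $\lambda_v$ and reveal its edges one at a time, starting from the end. If the part revealed so far begins at $v'$, the remaining part has law $\lambda_{v'}$, so the conditional probability that $s(u)=w$ is $m^\beta_{v'}(w)$. Thus the values of $v'\mapsto m_{v'}^\beta(w)$ along $u$, read backwards, are the first terms of a $[0,1]$-valued martingale. By Doob's inequality, the expected number of their downcrossings of an interval $[a,b]$ is at most $1/(b-a)$.

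Let $U_n$ be finite sets increasing to $\supp m$, let $X_n$ be the set of wandering paths that meet $U_n$, and let $\tau_n(x)$ be the time of the last visit of $x\in X_n$ to $U_n$. For $v\in U_n$, let $Y_v$ be the set of paths that start at $v$ and never return to $U_n$. The set $\{x(\tau_n)=v\}$ is the disjoint union of the sets $uY_v$, $u\in E^*v$. By \eqref{eq:scaling}, given $x(\tau_n)=v$, the part of $x$ up to time $\tau_n$ has law $\lambda_v$ and is independent of the rest. So the expected number of upcrossings of $[a,b]$ by $(m^\beta_{x(j)}(w))_{j\leq\tau_n}$ is at most $1/(b-a)$. Since $\tau_n\to\infty$, the limit $m_x(w)=\lim_jm^\beta_{x(j)}(w)$ exists almost everywhere.

For $Y\in\mathcal I$ the same independence gives
\[
\mu(Z(w)\cap Y\cap X_n)=\int_{Y\cap X_n}m^\beta_{x(\tau_n)}(w)\,d\mu(x).
\]
Letting $n\to\infty$ we obtain $m_x(w)=\mu(Z(w)\mid\mathcal I)(x)$. Hence $\sum_wm_x(w)=1$ almost everywhere. Probability vectors that converge pointwise to a probability vector converge in $\ell^1$, so almost every $x$ is $\beta$-convergent. The formula for general $u$ follows from $\mu(Z(u)\cap Y)=N(u)^{-\beta}\mu(Z(r(u))\cap Y)$.
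\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
Write $\mu=\mu_m$ and $m_x=m_x^\beta$. Lemma~\ref{lem:cond} gives $m=\int m_x\,d\mu$. Since $Z(w)$ is the disjoint union of the sets $Z(e)$, $e\in wE^1$, it also shows that $m_x$ is harmonic for almost every $x$, and that $x\mapsto\mu_{m_x}$ is the conditional distribution of $\mu$ given $\mathcal I$. By Lemma~\ref{lem:supp}, $m_x\in\Dis$ almost everywhere, and $\Dis$ is closed under taking barycentres.

We prove (b). Suppose that $m_x=m$ almost everywhere and that $m=(m'+m'')/2$ in $\Dis$. Then $\mu_{m'}\leq2\mu$, so $m'=\int m_x\,d\mu_{m'}=m$. Suppose instead that $m_x$ is not almost everywhere equal to $m$. Then $Y=\{x\mid m_x(w)>m(w)\}$ has measure strictly between $0$ and $1$ for some $w$. Averaging $m_x$ over $Y$ and over its complement shows that $m$ is not extreme.

The map $x\mapsto m_x$ is $\mathcal I$-measurable with values in a separable space. Hence, for almost every $x$, we have $m_y=m_x$ for $\mu_{m_x}$-almost every $y$. By (b), such an $m_x$ is extreme. This proves (a) and the surjectivity in (c). If $m$ is the barycentre of a measure $\nu$ as in (c), then $\mu=\int\mu_{m'}\,d\nu(m')$. By (b), $\nu$ is the image of $\mu$ under $x\mapsto m_x$, so it is unique.
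\end{proof}

\begin{corollary}\label{cor:exist}
$\Dis\neq\emptyset$ if and only if some $\beta$-convergent path has a harmonic limit. If $E$ is row-finite, this holds if and only if there are $w\in E^0$ and $\epsilon>0$ such that $m_v^\beta(w)\geq\epsilon$ for infinitely many $v\in\Ereg$.
\end{corollary}

\begin{proof}
Both conditions are necessary by Theorem~\ref{thm:dis}. A vertex with a path to $\Ereg$ lies in $\Ereg$, so each $m_v^\beta$ is supported in $\Ereg$. Hence the first condition is sufficient by Lemma~\ref{lem:supp}. Under the second, let $m$ be a pointwise cluster point of $(m_{v_n}^\beta)$, where the $v_n$ are distinct and $m^\beta_{v_n}(w)\geq\epsilon$. Each $m^\beta_{v_n}$ satisfies \eqref{eq:harm} except at $v_n$, so $m$ is harmonic by row-finiteness. As $0<\norm m_1\leq1$, Lemma~\ref{lem:supp} gives $m/\norm m_1\in\Dis$.
\end{proof}

\section{The KMS bundles of gauge actions}\label{sec:main}

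From now on all graphs are countable and $N\equiv\exp(1)$.

\begin{theorem}\label{thm:states}
Let $\alpha$ be a flow on a separable $C^*$-algebra.
\begin{enumerate}
\item[(a)] There is a locally finite graph $E$ without sinks or cycles such that $C^*(E)$ is a simple AF algebra and $S(E)\cong S^\alpha$.
\item[(b)] There is an infinite strongly connected graph $E$ with $S(E)\cong S^\alpha$ if and only if $\pi(S^\alpha)\subseteq[h,\infty)$ for some $h>0$. Given such an $h$, and a stable UCT Kirchberg algebra $B$ with $K_1(B)$ free, $E$ can be chosen locally finite with $h(E)=h$ and $C^*(E)\cong B$.
\end{enumerate}
In both cases $E$ can be chosen so that, in addition, all KMS states are dissipative.
\end{theorem}

\begin{theorem}\label{thm:weights}
Let $(S,\pi)$ be a non-empty proper simplex bundle.
\begin{enumerate}
\item[(a)] $S\cong S(E,v)$ for some graph $E$ without cycles and with $C^*(E)$ simple, and some $v\in E^0$, if and only if $\pi(S)=\R$.
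\item[(b)] $S\cong S(E,v)$ for some infinite strongly connected graph $E$ and some $v\in E^0$ if and only if $\pi(S)=[h,\infty)$ for some $h>0$. In that case $p_vC^*(E)p_v$ can be taken to be any unital UCT Kirchberg algebra $B$ with $K_1(B)$ free.
\end{enumerate}
In both cases $E$ can be chosen locally finite.
\end{theorem}

The proofs occupy Sections~\ref{sec:limits} and~\ref{sec:graphs}. We first record a consequence.

\begin{corollary}\label{cor:spectrum}
A set $\Lambda\subseteq\R$ is the set of inverse temperatures of KMS states for the gauge action on a simple graph algebra if and only if it is an $F_\sigma$ set. It occurs for an infinite strongly connected graph if and only if it is an $F_\sigma$ subset of $[h,\infty)$ for some $h>0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:states} it is enough to show that the sets $\pi(S^\alpha)$ are the $F_\sigma$ sets. Let $a\in A$ be strictly positive. By weak$^*$ compactness, the set of $\beta$ admitting a positive KMS$_\beta$ functional $\phi$ with $\norm\phi\leq1$ and $\phi(a)\geq1/n$ is closed. The union of these sets is $\pi(S^\alpha)$. Conversely, let $\Lambda=\bigcup_n\Lambda_n$ with $\Lambda_n$ closed. Each $\Lambda_n$ is a proper simplex bundle with one-point fibres, so it is the KMS bundle of a flow on a unital separable algebra $A_n$. The resulting flow on $\bigoplus_nA_n$ has $\pi(S^\alpha)=\Lambda$.
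\end{proof}

\begin{remark}
The $K_1$-group of a graph algebra is always free, and the algebra of an infinite strongly connected graph is a stable UCT Kirchberg algebra. So the conditions on $B$ cannot be weakened. The necessity of the conditions on $\pi(S)$ in Theorem~\ref{thm:weights} is due to Thomsen, see \cite[Proposition 2.4]{Th2}. The new part is their sufficiency.
\end{remark}

\begin{remark}
Theorem~\ref{thm:weights}(b) produces flows on unital Kirchberg algebras, and the existence of \emph{some} flow with the given bundle on such an algebra is a special case of \cite[Theorem 5.1]{EST}. The point here is that the flow is a gauge action. Classification enters our proof only to identify the algebra. We do not prescribe the AF algebra in the parts (a), and we do not prescribe the states and the weights of one graph simultaneously.
\end{remark}

\section{KMS bundles as inverse limits}\label{sec:limits}

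Fix a flow $\alpha$ on a separable $C^*$-algebra $A$, and let $J$ be either $\R$ or $[h,\infty)$ with $h>0$. We treat two settings in parallel. The first serves Theorem~\ref{thm:states} and the second Theorem~\ref{thm:weights}.
\begin{enumerate}
\item[(S)] $\pi(S^\alpha)\subseteq J$, and $\Sigma$ is the set of positive functionals of norm at most $1$.
\item[(W)] $A$ is unital, $\pi(S^\alpha)=J$, and $\Sigma$ is the state space.
\end{enumerate}
Let $Q_\beta$ be the set of KMS$_\beta$ elements of $\Sigma$. It is compact and convex, and it is non-empty for $\beta\in J$; in setting (S) it contains $0$. The set $Q=\{(\beta,\phi)\mid\beta\in J,\ \phi\in Q_\beta\}$ is closed in $J\times\Sigma$, since invariance and the KMS identity for analytic elements pass to limits. Let $Q_\beta(\delta)$ be the convex hull of the sets $Q_{\beta'}$ with $\abs{\beta'-\beta}\leq\delta$.

A \emph{partition} is a finite family $(a_i)$ in $A_+$ with $\sum a_i\leq1$ in setting (S), and with $\sum a_i=1$ in setting (W). Likewise, $\Delta(k)$ denotes the set of $x\in[0,\infty)^k$ with $\norm x_1\leq1$ in setting (S), and with $\norm x_1=1$ in setting (W).

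We use the following standard fact. Let $\phi$ be a positive KMS$_\beta$ functional with GNS triple $(\mathcal H,\pi_\phi,\xi)$. Let $\mathcal Z$ be the centre of $\pi_\phi(A)''$, or its $\alpha$-invariant part if $\beta=0$. Then the positive KMS$_\beta$ functionals dominated by $\phi$ are exactly the functionals $\phi_c=\langle c\,\pi_\phi(\cdot)\xi,\xi\rangle$ with $c\in\mathcal Z$ and $0\leq c\leq1$. For $\beta\neq0$ see \cite[Proposition 5.3.29]{BR}. For $\beta=0$ it is the Radon--Nikodym theorem for traces, together with the uniqueness of $c$.

\begin{lemma}\label{lem:local}
Let $\beta\in J$, let $F\subseteq A_\sa$ be finite, and let $\epsilon>0$. There are a partition $(a_i)$ and elements $\psi_i\in Q_\beta$ such that
\[
\Bigl|\phi(b)-\sum_i\phi(a_i)\psi_i(b)\Bigr|<\epsilon\qquad(\phi\in Q_\beta,\ b\in F).
\]
\end{lemma}

\begin{proof}
We may assume that $Q_\beta\neq\{0\}$. The maps $T:b\mapsto\sum_i\psi_i(b)a_i$, with $(a_i)$ a partition and $\psi_i\in Q_\beta$, form a convex set. We must show that $0$ is in the norm closure of the convex set of tuples $(Tb-b)_{b\in F}$, regarded as elements of $C(Q_\beta,\R)^F$. By the Hahn--Banach theorem it suffices to consider the weak closure. Integration of $\phi\mapsto\phi(a)$ against a positive measure on $Q_\beta$ gives a positive KMS$_\beta$ functional of $a$. So it suffices, given non-zero positive KMS$_\beta$ functionals $\phi_1,\dots,\phi_r$, to find $T$ for which all $\phi_j(Tb-b)$, $b\in F$, are arbitrarily small.

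Put $\phi=\sum\phi_j$ and write $\phi_j=\phi_{c_j}$. Given $\eta>0$, choose non-zero projections $q_1,\dots,q_k\in\mathcal Z$ with sum $1$ such that each $c_j$ is within $\eta$ of their linear span. Since $\xi$ is separating for $\mathcal Z$, we can put $\psi_i=\phi_{q_i}/\norm{\phi_{q_i}}\in Q_\beta$. The operator $\tilde b=\sum_i\psi_i(b)q_i$ has norm at most $\norm b$, and $\langle q_i(\tilde b-\pi_\phi(b))\xi,\xi\rangle=0$ for all $i$. Hence
\[
\abs{\langle c_j\tilde b\,\xi,\xi\rangle-\phi_j(b)}\leq2\eta\norm b\norm\phi.
\]
By Kaplansky's density theorem there is a bounded net $(y_\lambda)$ in $A_\sa$ with $\pi_\phi(y_\lambda)\to\sum_ii\,q_i$ strongly. Choose continuous $f_i:\R\to[0,1]$ with $f_i(i)=1$. In setting (S) we require $\sum f_i\leq1$ and $f_i(0)=0$, and in setting (W) we require $\sum f_i=1$. Then $(f_i(y_\lambda))_i$ is a partition and $\pi_\phi(f_i(y_\lambda))\to q_i$ strongly. The corresponding maps $T_\lambda$ satisfy $\phi_j(T_\lambda b)\to\langle c_j\tilde b\,\xi,\xi\rangle$, which finishes the proof.
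\end{proof}

\begin{lemma}\label{lem:global}
Let $I\subseteq J$ be a compact interval, let $F\subseteq A_\sa$ be norm compact, and let $\epsilon,\delta>0$. There are $\delta'\in(0,\delta/2)$, an arbitrarily large integer $k$, and norm continuous maps $a_i:I\to A_+$ and $\psi_i:I\to\Sigma$, $1\leq i\leq k$, with the following properties. For $\beta\in I$, the family $(a_i(\beta))$ is a partition, $\psi_i(\beta)\in Q_\beta(\delta)$, and
\[
\Bigl|\phi(b)-\sum_i\phi(a_i(\beta))\,\psi_i(\beta)(b)\Bigr|\leq\epsilon\qquad(\phi\in Q_\beta(\delta'),\ b\in F).
\]
\end{lemma}

\begin{proof}
Both $\phi$ and $\sum_i\phi(a_i(\beta))\psi_i(\beta)$ have norm at most $1$, so we may assume that $F$ is finite. Apply Lemma~\ref{lem:local} at each $\gamma\in I$. Since $Q$ is closed and $\Sigma$ is compact, there is $r_\gamma\in(0,\delta/2)$ such that the inequality obtained at $\gamma$ holds for all $\phi\in Q_{\beta'}$ with $\abs{\beta'-\gamma}\leq2r_\gamma$. Cover $I$ by finitely many intervals $(\gamma_j-r_j,\gamma_j+r_j)$, where $r_j=r_{\gamma_j}$, and let $(a_{jl},\psi_{jl})_l$ be the family chosen at $\gamma_j$. Take a partition of unity $(\chi_j)$ on $I$ subordinate to the cover. Take continuous $\eta_j:I\to[0,1]$ equal to $1$ where $\abs{\beta-\gamma_j}\leq r_j$ and to $0$ where $\abs{\beta-\gamma_j}\geq2r_j$. Put $\psi^*(\beta)=\sum_j\chi_j(\beta)\psi_{j1}$ and
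\[
a_{jl}(\beta)=\chi_j(\beta)a_{jl},\qquad
\psi_{jl}(\beta)=\eta_j(\beta)\psi_{jl}+(1-\eta_j(\beta))\psi^*(\beta).
\]
Then $(a_{jl}(\beta))$ is a partition, $\psi_{jl}(\beta)\in Q_\beta(\delta)$, and
\[
\sum_{j,l}\phi(a_{jl}(\beta))\,\psi_{jl}(\beta)(b)=\sum_j\chi_j(\beta)\sum_l\phi(a_{jl})\psi_{jl}(b).
\]
With $\delta'=\min r_j$, the required inequality follows for $\phi\in Q_{\beta'}$ when $\abs{\beta'-\beta}\leq\delta'$. By convexity it holds on $Q_\beta(\delta')$. To increase $k$, add copies of the pair $(0,\psi^*)$.
\end{proof}

Let $I_n=[-n,n]$ if $J=\R$, and $I_n=[h,h+n]$ otherwise. Let $(b_n)$ be dense in the unit ball of $A_\sa$, and put $\delta_0=1$ and $F_1=\{b_1\}$. For $n=1,2,\dots$, apply Lemma~\ref{lem:global} to $I_n$, $F_n$, $2^{-n}$ and $\delta_{n-1}$. This gives $\delta_n$, $k_n$, $a^n_i$ and $\psi_i^n$. Then let $F_{n+1}$ consist of $F_n$, $b_{n+1}$, and all sums $\sum_i\pm a_i^n(\beta)$ with $\beta\in I_n$. It is a compact subset of the unit ball. Note that $k_n$ may be taken as large as we please once $k_1,\dots,k_{n-1}$ are known.

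For $\beta\in I_n$ define
\[
\Phi_n^\beta(\omega)=\bigl(\omega(a_i^n(\beta))\bigr)_i\in\R^{k_n},\qquad
\Psi_n^\beta(x)=\sum_ix_i\psi_i^n(\beta),\qquad
M_n^\beta=\Phi_n^\beta\Psi_{n+1}^\beta,
\]
where $\omega\in A^*$ is self-adjoint and $x\in\R^{k_n}$. All three maps are contractions when $\R^k$ carries the $\ell^1$-norm. With $\Delta_n=\Delta(k_n)$ we have
\begin{gather}
\Phi_n^\beta(\Sigma)\subseteq\Delta_n,\qquad\Psi_n^\beta(\Delta_n)\subseteq Q_\beta(\delta_{n-1}),\label{eq:A1}\\
\abs{(\Psi_n^\beta\Phi_n^\beta\phi-\phi)(b)}\leq2^{-n}\qquad(\phi\in Q_\beta(\delta_n),\ b\in F_n),\label{eq:A2}\\
\norm{\Phi_n^\beta\omega}_1\leq\max_{b\in F_{n+1}}\abs{\omega(b)}.\label{eq:A3}
\end{gather}
In particular $M_n^\beta$ is a non-negative matrix, continuous in $\beta$, which maps $\Delta_{n+1}$ into $\Delta_n$.

\begin{proposition}\label{prop:limit}
For $n\geq1$ let $\widehat M_n^\beta$, $\beta\in J$, be non-negative matrices which depend continuously on $\beta$, map $\Delta_{n+1}$ into $\Delta_n$, and satisfy
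\begin{equation}\label{eq:close}
\norm{\widehat M_n^\beta-M_n^\beta}\leq2^{-n}\qquad(\beta\in I_n)
\end{equation}
in the operator norm for $\ell^1$. Give
\[
L=\Bigl\{(\beta,x)\in J\times\prod_{n\geq1}\Delta_n\Bigm|x_n=\widehat M_n^\beta x_{n+1}\text{ for all }n\Bigr\}
\]
the product topology. Then $\{(\beta,x)\in L\mid\lim_n\norm{x_n}_1=1\}$ is isomorphic to $S^\alpha$.
\end{proposition}

\begin{proof}
We drop the superscript $\beta$, and consider only $n$ with $\beta\in I_n$. For $(\beta,x)\in L$ put $\omega_n=\Psi_nx_n$. Then $\omega_{n+1}\in Q_\beta(\delta_n)$ by \eqref{eq:A1}, and $\norm{x_n-\Phi_n\omega_{n+1}}_1\leq2^{-n}$ by \eqref{eq:close}. Applying $\Psi_n$ and \eqref{eq:A2} gives $\abs{(\omega_n-\omega_{n+1})(b)}\leq2\cdot2^{-n}$ for $b\in F_n$. So $\omega_n$ converges weak$^*$ to some $\omega\in\Sigma$, and
\begin{equation}\label{eq:rate}
\abs{(\omega_n-\omega)(b)}\leq4\cdot2^{-n}\qquad(b\in F_n).
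\end{equation}
By this uniform estimate, $\omega$ is a continuous function of $(\beta,x)$. It is affine in $x$.

We claim that $\omega\in Q_\beta$. Otherwise there are $b\in A_\sa$ and $c\in\R$ with $\omega(b)>c>\phi(b)$ for all $\phi\in Q_\beta$. Since $Q$ is closed and $\Sigma$ is compact, $\phi(b)<c$ on $Q_\beta(\delta)$ for some $\delta>0$. This contradicts $\omega_n\to\omega$, as $\delta_n\to0$.

From \eqref{eq:A3} and \eqref{eq:rate} we get
\begin{equation}\label{eq:back}
\norm{x_n-\Phi_n\omega}_1\leq2^{-n}+\norm{\Phi_n(\omega_{n+1}-\omega)}_1\leq3\cdot2^{-n}.
\end{equation}
Thus $\lim\norm{x_n}_1\leq\norm\omega$. Also $\norm\omega\leq\liminf\norm{\omega_n}\leq\lim\norm{x_n}_1$, so $\norm\omega=\lim\norm{x_n}_1$. If $(\beta,x)$ and $(\beta,x')$ give the same $\omega$, then $\norm{x_n-x_n'}_1\to0$ by \eqref{eq:back}. This sequence is non-decreasing, because the $\widehat M_n$ are contractions, so $x=x'$.

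Now let $\phi\in Q_\beta$ and put $y_n=\Phi_n\phi$. By \eqref{eq:close}, \eqref{eq:A3} and \eqref{eq:A2},
\[
\norm{\widehat M_ny_{n+1}-y_n}_1\leq2^{-n}+\norm{\Phi_n(\Psi_{n+1}\Phi_{n+1}\phi-\phi)}_1\leq2\cdot2^{-n}.
\]
Hence $x_n=\lim_j\widehat M_n\cdots\widehat M_{j-1}y_j$ exists for every $n\geq1$, the point $(\beta,x)$ lies in $L$, and $\norm{x_n-y_n}_1\to0$. By \eqref{eq:A2}, $\lim\Psi_nx_n=\lim\Psi_n\Phi_n\phi=\phi$.

So $(\beta,x)\mapsto(\beta,\omega)$ is a continuous bijection $L\to Q$. The part of $L$ over each $I_n$ is compact, so it is a homeomorphism. Restricting to $\norm\omega=1$ gives the result.
\end{proof}

\section{Construction of the graphs}\label{sec:graphs}

Throughout this section $t=e^{-\beta}$. Let $V$ be a countable set and $P$ a $V\times V$ matrix with entries in $t\No[t]$. For $w\in V$, let $d_w\in\No\cup\{\infty\}$ be the supremum of $\deg P_{vw}-1$ over the non-zero entries in column $w$, with $d_w=0$ if there are none. The graph $E_P$ has vertices $(w,j)$, where $w\in V$, $j\in\No$ and $j\leq d_w$. It has one edge from $(w,j)$ to $(w,j-1)$ when $j\geq1$, and the number of edges from $(v,0)$ to $(w,j)$ is the coefficient of $t^{j+1}$ in $P_{vw}$. We identify $w$ with $(w,0)$. A non-negative function $m$ on $E_P^0$ is $\beta$-harmonic if and only if
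\begin{equation}\label{eq:EP}
m(w,j)=t^jm(w)\quad\text{and}\quad m(v)=\sum_{w\in V}P_{vw}(t)m(w)\qquad(v,w\in V).
\end{equation}
In that case $\norm m_1=\sum_{w\in V}\bigl(\sum_{j\leq d_w}t^j\bigr)m(w)$.

\begin{lemma}\label{lem:bernstein}
Let $I\subseteq\R$ be a compact interval, let $f_1,\dots,f_r:I\to(0,\infty)$ be continuous, and let $\epsilon>0$. There are non-zero $q_1,\dots,q_r\in t\No[t]$ and a continuous $c:I\to(0,\infty)$ with $\abs{c(\beta)q_i(t)-f_i(\beta)}<\epsilon$ for all $i$ and all $\beta\in I$.
\end{lemma}

\begin{proof}
Write $f_i(\beta)=g_i(y)$, where $y=t/(1+t)$ and $g_i$ is continuous and positive on $[0,1]$. Put
\[
q_i(t)=t\sum_{j=0}^d\lceil d\,g_i(j/d)\rceil\binom djt^j,\qquad c=\frac1{d\,t(1+t)^d}.
\]
Since $t^j/(1+t)^d=y^j(1-y)^{d-j}$, the function $cq_i$ is within $1/d$ of the $d$th Bernstein polynomial of $g_i$. Now take $d$ large.
\end{proof}

We keep the notation of Section~\ref{sec:limits}. When $J=[h,\infty)$ we are also given a Kirchberg algebra $B$ with $K_1(B)$ free. Choose a surjection from the free abelian group $\Z^{(\No)}$ onto $K_0(B)$ whose kernel $H$ has infinite rank. If $B$ is unital, let it send the generator $0$ to $[1_B]$. Since $H\oplus K_1(B)\cong\Z^{(\No)}$, projection onto $H$ gives an endomorphism $\vartheta$ of $\Z^{(\No)}$ with
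\[
\operatorname{coker}\vartheta\cong K_0(B),\qquad\ker\vartheta\cong K_1(B).
\]

Cut $\No$ into consecutive blocks $V_0=\{v_0\},V_1,V_2,\dots$ of sizes $k_0=1,k_1,k_2,\dots$, and identify $\R^{k_n}$ with $\R^{V_n}$. When $J=[h,\infty)$, we take the $k_n$ so large that $\vartheta(v)$ is supported in $V_0\cup\dots\cup V_{n+1}$ for $v\in V_n$. Let $M_0^\beta$ be the row $(1,\dots,1)$. Take new symbols $z_1,z_2,\dots$ and put
\[
W_0=\emptyset,\qquad W_{n+1}=W_n\cup V_n\cup\{z_{n+1}\},\qquad V=\bigcup_nW_n.
\]
At step $n\geq0$ we shall choose the rows of $P$ indexed by $V_n\cup\{z_{n+1}\}$, and they will be supported in $W_{n+1}\cup V_{n+1}$. Let $P_n$ be the restriction of $P$ to $W_n\times W_n$. We require, for all $n$, that
\begin{enumerate}
\item[(P1)] $P_n(t)$ has spectral radius less than $1$ for $\beta\in J$;
\item[(P2)] $P_{vw}\neq0$ for $v\in V_n\cup\{z_{n+1}\}$ and $w\in V_{n+1}$.
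\end{enumerate}
When $J=\R$, the entries in (P2) will be the only non-zero ones.

Define weights $\rho_w(\beta)$, $w\in V$, as follows. In setting (W), $\rho_{v_0}=1$ and $\rho_w=0$ for $w\neq v_0$. In setting (S) with $J=[h,\infty)$, $\rho_w=(1-t)^{-1}$. In setting (S) with $J=\R$, $\rho_w=\sum_{j\leq d_w}t^j$. In the last case $d_{v_0}=d_{z_n}=0$, and $d_w$ is determined at step $n$ for $w\in V_{n+1}$.

Suppose that the rows indexed by $W_n$ have been chosen, and let $\beta\in J$. By (P1), each function on $V_n$ has a unique extension $m$ to $W_n\cup V_n$ with $m(v)=\sum_wP_{vw}(t)m(w)$ for $v\in W_n$. The extension map is given by a non-negative matrix $H_n$ which is continuous in $\beta$. Put
\begin{equation}\label{eq:Mhat}
\zeta_n(w)=\sum_{v\in W_n\cup V_n}\rho_vH_n(v,w),\qquad
\widehat M_n(v,w')=\frac{\zeta_n(v)H_{n+1}(v,w')}{\zeta_{n+1}(w')},
\end{equation}
where $w\in V_n$ in the first formula, and $v\in V_n$, $w'\in V_{n+1}$ in the second. The matrix $\widehat M_n$ is defined once step $n$ is complete. By uniqueness of the extension, $H_{n+1}(v,w)=\sum_{v'\in V_n}H_n(v,v')H_{n+1}(v',w)$ for $v\in W_n\cup V_n$. Therefore
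\begin{equation}\label{eq:zeta}
\zeta_{n+1}(w)=\sum_{v\in V_n}\zeta_n(v)H_{n+1}(v,w)+\rho_{z_{n+1}}H_{n+1}(z_{n+1},w)+\rho_w .
\end{equation}
With (P2) and $\zeta_0>0$, this shows that every $\zeta_n$ is strictly positive. It also shows that the column sums of $\widehat M_n$ are at most $1$, and equal to $1$ in setting (W). So $\widehat M_n$ maps $\Delta_{n+1}$ into $\Delta_n$.

For $v\in V$ write $\theta(v)=\sum_wP_{vw}(1)w-v\in\Z^{(V)}$.

\begin{proposition}\label{prop:matrix}
The matrix $P$ can be chosen so that \textnormal{(P1)}, \textnormal{(P2)} and \eqref{eq:close} hold. If $J=\R$, it has no non-zero entries other than those in \textnormal{(P2)}. If $J=[h,\infty)$, then for all $n\geq0$ we have in addition:
\begin{enumerate}
\item[(P3)] the $(v_0,v_0)$ entry of $(1-P_{n+1}(e^{-h}))^{-1}$ is less than $2$;
\item[(P4)] $P_{vw}$ is a non-zero multiple of $t^{n+1}$ for $v\in V_n\cup\{z_{n+1}\}$ and $w\in W_{n+1}$;
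\item[(P5)] for $v\in V_n$, the polynomial $P_{vv}$ has a term $at^\ell$ with $\ell^{-1}\log a\geq h-2^{-n}$;
\item[(P6)] $\theta(z_{n+1})$ has coefficient $1$ at $z_{n+1}$, and $\theta(v)-\vartheta(v)\in\Z\,\theta(z_{n+1})$ for $v\in V_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe step $n$, and write $z=z_{n+1}$.

\emph{The main entries.} We first choose new rows supported in $V_{n+1}$. For such rows, $H_{n+1}(v,w)=P_{vw}(t)$ when $v\in V_n\cup\{z\}$. Moreover $P_{n+1}$ is block triangular with diagonal blocks $P_n$ and $0$, so (P1) and (P3) are inherited from the previous step. For $n=0$ they hold because $P_1=0$.

Let $\eta>0$. For $v\in V_n$ and $w\in V_{n+1}$ define positive continuous functions on $I_n$ by
\[
f_{vw}=\frac{M_n(v,w)+\eta}{\zeta_n(v)},\qquad
f_{zw}=\frac{1-\sum_{v\in V_n}M_n(v,w)+\eta}{\rho_z}.
\]
In setting (W), where $\rho_z=0$, take $f_{zw}=1$ instead. Lemma~\ref{lem:bernstein} gives $q_{vw}$, $q_{zw}$ and $c$ such that $cq_{vw}$ and $cq_{zw}$ are uniformly as close as we like to $f_{vw}$ and $f_{zw}$. Put $P_{vw}=\kappa q_{vw}$ and $P_{zw}=\kappa q_{zw}$ with $\kappa\in\N$. The weights $\rho_w$ do not depend on $\kappa$, and by \eqref{eq:zeta}
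\[
\widehat M_n(v,w)=\frac{\zeta_n(v)\,cq_{vw}}{\sum_{v'\in V_n}\zeta_n(v')\,cq_{v'w}+\rho_z\,cq_{zw}+c\rho_w/\kappa}.
\]
If the approximation is good and $\kappa$ is then taken large, this is uniformly close on $I_n$ to $(M_n(v,w)+\eta)/(1+k\eta)$. Here $k=k_n+1$ in setting (S) and $k=k_n$ in setting (W). So, starting from a small enough $\eta$, we obtain \eqref{eq:close} with strict inequality. If $J=\R$, step $n$ is complete.

\emph{The small entries.} Let $J=[h,\infty)$ and $t_0=e^{-h}<1$. We add polynomials from $t\No[t]$ to the new rows, in the columns $W_{n+1}\cup V_{n+1}$. If their values at $t_0$ are at most $\epsilon$, then so are their values for all $\beta\in J$. By monotonicity in $t$, (P1) need only be checked at $t_0$. The weights $\rho_w$ do not depend on $P$, and $\widehat M_n$ is a continuous function of $\beta$ and of the finitely many added values. As $I_n$ is compact, there is $\epsilon>0$ such that every addition with values at most $\epsilon$ at $t_0$ preserves (P1), (P3) and \eqref{eq:close}.

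Choose $\ell>n$ with $2t_0^\ell\leq\epsilon$. In row $z$, add $2t^\ell$ in column $z$, and add $t^\ell$ in every other column in $W_{n+1}\cup V_{n+1}$. This completes row $z$. The vector $y=\theta(z)$ is supported in $W_{n+1}\cup V_{n+1}$, all its coefficients there are at least $1$, and its coefficient at $z$ is $1$.

Now let $v\in V_n$, and let $\theta_0(v)$ be the value of $\theta(v)$ computed from the main entries. For a large integer $\ell'>n$ put
\[
\kappa'=\Bigl\lfloor\frac{\epsilon\,t_0^{-\ell'}}{2\max_wy_w}\Bigr\rfloor,
\qquad y'=\kappa'y+\vartheta(v)-\theta_0(v),
\]
and add $y'_wt^{\ell'}$ to $P_{vw}$ for each $w\in W_{n+1}\cup V_{n+1}$. The vector $\vartheta(v)-\theta_0(v)$ is supported in these columns and does not depend on $\ell'$. Also $\kappa'\to\infty$ and $(\ell')^{-1}\log\kappa'\to h$ as $\ell'\to\infty$. So for large $\ell'$ we have $y'_w\geq\kappa'/2>0$ and $y'_wt_0^{\ell'}\leq\epsilon$ in all these columns, and (P5) holds. The new row satisfies $\theta(v)=\kappa'y+\vartheta(v)$, which gives (P6). Condition (P4) holds by construction.
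\end{proof}

\begin{lemma}\label{lem:graph}
Let $E=E_P$, with $P$ as in Proposition~\ref{prop:matrix}. Then $E$ is locally finite without sinks, $C^*(E)$ is simple, and every harmonic probability vector is dissipative. If $J=\R$, then $E$ has no cycles and $C^*(E)$ is AF. If $J=[h,\infty)$, then $E$ is strongly connected, $h(E)=h$, all $d_w$ are infinite, and $K_*(C^*(E))\cong K_*(B)$, with $[p_{v_0}]$ corresponding to $[1_B]$ when $B$ is unital.
\end{lemma}

\begin{proof}
Each row of $P$ is non-zero and finitely supported, so $E$ is row-finite without sinks. A given power of $t$ occurs in only finitely many entries of a given column, by (P4) if $J\neq\R$. So $E$ is locally finite.

Let $J=\R$. Then $E$ has no cycles, so all infinite paths are wandering. Every infinite path meets $V_n$ for all large $n$, and by (P2) every vertex connects to all of $V_n$ for large $n$. Thus $E$ is cofinal, and $C^*(E)$ is simple and AF by \cite{KPR}.

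Let $J=[h,\infty)$. By (P4), every $d_w$ is infinite and every element of $V$ connects to $v_0$. By (P2) and (P4), $v_0$ connects to every element of $V$, and hence to every $(w,j)$. So $E$ is strongly connected, and $C^*(E)$ is simple and purely infinite by \cite{KPR}. Condition (P5) gives $a$ loops of length $\ell$ at $v$, so $h(E)\geq h$. By (P3),
\[
\sum_j\abs{v_0E^jv_0}e^{-jh}=\sup_n\,(1-P_n(e^{-h}))^{-1}(v_0,v_0)\leq2.
\]
Hence $h(E)=h$. By \eqref{eq:entropy}, a harmonic probability vector $m$ exists only for $\beta\geq h$. Its chain is irreducible, and the expected number of visits to $v_0$ when started there is $\sum_j\abs{v_0E^jv_0}e^{-j\beta}\leq2$. So the chain is transient and $m$ is dissipative.

By \cite[Theorem 3.2]{RS}, $K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and the kernel of the endomorphism $\Theta(v)=\sum_{e\in vE^1}r(e)-v$ of $\Z^{(E^0)}$, and $[p_v]$ is the class of $v$. If a homomorphism is injective on a subgroup, then dividing out that subgroup and its image changes neither kernel nor cokernel. We use this twice. First, $\Theta$ maps the vertices $(w,j)$ with $j\geq1$ to a basis of the kernel of the map $\Z^{(E^0)}\to\Z^{(V)}$, $(w,j)\mapsto w$. Dividing out turns $\Theta$ into $\theta$. Second, $\theta(z_n)$ has coefficient $1$ at $z_n$ and does not involve $z_j$ for $j>n$. So the vectors $\theta(z_n)$ and the elements of $\bigcup_nV_n$ together form a basis of $\Z^{(V)}$. By (P6), dividing out the $z_n$ and their images turns $\theta$ into $\vartheta$.
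\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:states} and~\ref{thm:weights}]
Necessity in Theorem~\ref{thm:states}(b) follows from \eqref{eq:entropy}. For Theorem~\ref{thm:weights} we use \cite[Proposition 2.4]{Th2}. It states that, when $C^*(E)$ is simple, the set of $\beta$ admitting a KMS$_\beta$ weight is $\R$ if $E$ has no cycles, and is empty or a closed half-line not containing $0$ if infinitely many vertices lie on cycles. With \eqref{eq:entropy}, this gives necessity in both parts.

For sufficiency, use setting (S) for Theorem~\ref{thm:states}. For Theorem~\ref{thm:weights}, write $S\cong S^\alpha$ with $A$ unital and use setting (W). Take $J=\R$ in the parts (a) and $J=[h,\infty)$ in the parts (b). Let $E=E_P$ be the graph of Lemma~\ref{lem:graph}. By \eqref{eq:entropy}, there are no KMS$_\beta$ weights for $\beta\notin J$.

Let $\beta\in J$. To a $\beta$-harmonic function $m$ assign the vectors $x_n=(\zeta_n(v)m(v))_{v\in V_n}$, $n\geq1$. By \eqref{eq:EP} and \eqref{eq:Mhat}, this is a positively linear bijection onto the set of non-negative sequences with $x_n=\widehat M_nx_{n+1}$. Its inverse is given by $m|_{W_n\cup V_n}=H_n(x_n/\zeta_n)$ and $m(w,j)=t^jm(w)$. Moreover,
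\[
\norm{x_n}_1=\sum_{v\in W_n\cup V_n}\rho_vm(v).
\]
In setting (S) this increases to $\norm m_1$, and in setting (W) it equals $m(v_0)$.

Since $\zeta_n$ and $H_n$ are continuous in $\beta$, convergence of $(\beta,x)$ is equivalent to convergence of $\beta$ together with pointwise convergence of $m$, either on $\bigcup_nV_n$ or on all of $E^0$. Every vertex of $\bigcup_nV_n$ can be reached from $v_0$. Thus $S(E)$ in setting (S), and $S(E,v_0)$ in setting (W), is isomorphic to $\{(\beta,x)\in L\mid\lim\norm{x_n}_1=1\}$. By Proposition~\ref{prop:limit}, this bundle is isomorphic to $S^\alpha$.

In the parts (b), $C^*(E)$ is a non-unital UCT Kirchberg algebra, and hence stable \cite[Proposition 4.1.3]{Ror}. Lemma~\ref{lem:graph} and the Kirchberg--Phillips theorem \cite[Theorem 8.4.1]{Ror} give $C^*(E)\cong B$ when $B$ is stable, and $p_{v_0}C^*(E)p_{v_0}\cong B$ when $B$ is unital. The remaining assertions are in Lemma~\ref{lem:graph}.
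\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For each rational $q\geq1$ take a flow on a unital separable algebra whose KMS bundle is a single point over $q$, and apply Theorem~\ref{thm:states}(b) to the direct sum. We obtain a locally finite strongly connected graph $E$ with $C^*(E)\cong\mathcal O_2\otimes\mathcal K$ whose gauge action has exactly one KMS$_\beta$ state for each rational $\beta\geq1$, and no other KMS states. By Corollary~\ref{cor:spectrum}, the rationals cannot be replaced by the irrationals.
\end{example}

\begin{example}
Let $h>0$, let $\Lambda\subseteq[h,\infty)$ be closed, and let $T$ be a metrizable Choquet simplex with a point $\tau$. Then $(\Lambda\times T)\cup([h,\infty)\times\{\tau\})$ is a proper simplex bundle. By Theorem~\ref{thm:weights}(b) there is an irreducible matrix over $\No$, with finitely many non-zero entries in each row and column, whose normalized positive eigenvectors for the eigenvalue $e^\beta$ form a copy of $T$ when $\beta\in\Lambda$, and a single point for all other $\beta\geq h$. For instance, the Poulsen simplex can appear on a Cantor set of eigenvalues, with uniqueness at all the others.
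\end{example}

\begin{example}
When there are infinite emitters, the dissipative states alone need not obey the $F_\sigma$ restriction of Corollary~\ref{cor:spectrum}. We show that \emph{a set $\Lambda\subseteq\R$ equals $\{\beta\mid\Dis\neq\emptyset\}$ for some countable graph if and only if it is analytic}. In particular, the criterion in Corollary~\ref{cor:exist} cannot be replaced, for general graphs, by a condition that is Borel in $\beta$.

By Lemma~\ref{lem:supp}, the set $\{(\beta,m)\mid m\in\Dis\}$ is Borel in $\R\times[0,1]^{E^0}$, so its projection is analytic.

Conversely, let $\Lambda$ be analytic. By \cite[Theorem 25.7]{Kec} we can write $\Lambda=\bigcup_{\sigma\in\N^\N}\bigcap_n\Lambda_{\sigma|n}$. Here the $\Lambda_\tau$ are closed sets indexed by the finite words $\tau$ over $\N$, and they decrease when $\tau$ is extended. Put $g_\tau(\beta)=\min\{1,\operatorname{dist}(\beta,\Lambda_\tau)\}$, with $g_\tau=1$ if $\Lambda_\tau$ is empty. Since $g_{\sigma|n}$ increases with $n$, the sum $\sum_ng_{\sigma|n}(\beta)$ is finite exactly when $\beta\in\bigcap_n\Lambda_{\sigma|n}$.

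Let $V$ consist of the words $\tau$ and of a symbol $z_\tau$ for each $\tau\neq\emptyset$. Write $\tau^-$ for $\tau$ without its last letter. The non-zero entries of $P$ will be $P_{\tau^-\tau}=q_\tau$ and $P_{z_\tau\tau}=q'_\tau$. With $t=e^{-\beta}$, put
\[
w_\emptyset=1,\qquad w_\tau=w_{\tau^-}q_\tau(t),\qquad
f_\tau=\frac{q'_\tau(t)+\sum_{j\leq d_\tau}t^j}{w_\tau}.
\]
We choose the entries by induction on $n=\abs\tau$. Apply Lemma~\ref{lem:bernstein} on $[-n,n]$ to the two functions $1$ and $(g_\tau+2^{-n-1})w_{\tau^-}$, and multiply both polynomials by a large integer. This gives $q_\tau$ and $q'_\tau$ with $\abs{f_\tau-g_\tau}\leq2^{-n}$ on $[-n,n]$.

The graph $E_P$ has no cycles, so all its harmonic probability vectors are dissipative. By \eqref{eq:EP}, the $\beta$-harmonic functions $m$ correspond to the finite Borel measures $\lambda$ on $\N^\N$, where $\lambda$ gives mass $w_\tau m(\tau)$ to the sequences that begin with $\tau$. Under this correspondence,
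\[
\norm m_1=\int\Bigl(1+\sum_{n\geq1}f_{\sigma|n}(\beta)\Bigr)\,d\lambda(\sigma).
\]
So there is a non-zero summable $\beta$-harmonic function if and only if the integrand is finite for some $\sigma$, that is, if and only if $\beta\in\Lambda$.
\end{example}

\end{document}
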